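# Zero-sum Ramsey numbers exceed the number of vertices by a constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caro asked whether for every finite abelian group $\Gamma$ there is a constant $c$ such that $R(G,\Gamma)\le v(G)+c$ for every graph $G$ whose number of edges is divisible by $|\Gamma|$. This was known for $\mathbb Z_2$ and $\mathbb Z_3$. We prove it for every $\Gamma$, and for hypergraphs of every uniformity. We also identify the best constant for large graphs: it is a quadratic analogue of the Davenport constant, it is attained by complete graphs, and it equals $2p-2$ for $\mathbb Z_p$. For graphs with a large independent set we prove the sharp bound $R(G,\mathbb Z_k)\le v(G)+k-1$ for every modulus $k$. Finally, we determine $R(G,\Gamma)$ exactly for all large regular graphs of fixed degree.

## 1. Introduction

Throughout, $\Gamma$ is a nontrivial finite abelian group of exponent $q$. Let $G$ be an $r$-uniform hypergraph (an *$r$-graph*) with $v(G)$ vertices and $e(G)$ edges. The *zero-sum Ramsey number* $R(G,\Gamma)$ is the least $N$ such that every $\Gamma$-labeling of the edges of the complete $r$-graph $K_N^{(r)}$ contains a copy of $G$ whose labels sum to zero. It exists exactly when $q\mid e(G)$, and **we always assume this divisibility**. These numbers were introduced by Bialostocki and Dierker [5] as a graph version of the Erdős–Ginzburg–Ziv theorem.

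For a fixed group, the known values are close to the trivial lower bound $v(G)$. Caro asked whether this is always so.

> **Question** (Caro; see [10, Section 1], where the hypergraph version is also raised). Is $R(G,\Gamma)-v(G)$ bounded by a constant depending only on $\Gamma$?

Zero-sum Ramsey numbers are not monotone under taking subgraphs, so it does not suffice to treat complete graphs.

### Previous results

Write $n=v(G)$, and let $p$ denote a prime.

* **All graphs.** To our knowledge the question was settled for only two groups. Alon and Caro [2] proved $R(G,\mathbb Z_2)\le n+2$, Caro [7] found the exact values, and Wilson [19] proved $R(G,\mathbb Z_2)\le n+r$ for $r$-graphs. Chi and He [10] recently proved $R(G,\mathbb Z_3)\le n+5$ for graphs with $n\ge6$.
* **Complete graphs.** Caro [6] proved an additive bound for complete hypergraphs. For large $n$, Alon and Caro [2] proved $R(K_n,\mathbb Z_k)\le n+O(k^3\log k)$, and $R(K_n,\mathbb Z_k)\le n+2k-2$ when $k$ is an odd prime power.
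* **Restricted classes, prime modulus.** Colucci and D'Emidio [11] proved the bound $n+9p-12$ for large forests. Shapiro [17] proved $n+(3+3d)p$ for $d$-degenerate graphs with $2d<p$ and enough edges. Heath and Simmons [13] proved $n+6p-9$ for graphs with a $2$-packing of size $p-1$ and no isolated vertices, and $n+p-1$ under further conditions.
* **Restricted classes, other groups.** Katz, Lian, Malekshahian and Shapiro [14] proved $R(G,\Gamma)\le C(\Delta)n$ for graphs of maximum degree $\Delta$ when $|\Gamma|$ divides $e(G)$. For long cycles, $R(C_n,\mathbb Z_k)=n+k/\gcd(k,2)-1$. This is due to Chi and He [9] for odd $k$ and to Wang and Wang [18] in general.

### New results

Let $d_s(\Gamma)$ be the largest $d$ for which some multilinear polynomial in $d$ variables, of degree at most $s$ and with coefficients in $\Gamma$, vanishes at the origin and at no other point of $\{0,1\}^d$. Thus $d_1(\Gamma)=D(\Gamma)-1$, where the Davenport constant $D(\Gamma)$ is the least length that forces a sequence in $\Gamma$ to have a nonempty zero-sum subsequence. In particular $d_1(\mathbb Z_k)=k-1$. For cyclic groups, such polynomials are the representations of the OR function studied in [3]. Proposition 2.3 shows that $d_s(\Gamma)$ is finite.

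**Theorem 1.1.** *For every $r$ and $\Gamma$ there is $L=L(r,\Gamma)$ such that the following holds for $1\le s\le r$. If $G$ is an $r$-graph and some set of $L$ vertices of $G$ meets every edge in at most $s$ vertices, then*
$$R(G,\Gamma)\le v(G)+d_s(\Gamma).$$

For $s=r$ the hypothesis says only that $v(G)\ge L$. The finitely many smaller $r$-graphs are covered by Ramsey's theorem. This answers Caro's question and its hypergraph version.

**Corollary 1.2.** *There is a constant $c(r,\Gamma)$ such that $R(G,\Gamma)\le v(G)+c(r,\Gamma)$ for every $r$-graph $G$.*

For graphs, both cases of Theorem 1.1 are sharp for every group.

**Theorem 1.3.**

*(a) Every $r$-graph with at least $L(r,\Gamma)$ vertices satisfies $R(G,\Gamma)\le v(G)+d_r(\Gamma)$. Equality holds for infinitely many complete $r$-graphs if $r=2$, and more generally if $\binom{r-1}{j}$ is coprime to $q$ for all $0\le j\le r-1$.*

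*(b) Every graph with an independent set of size $L(2,\Gamma)$ satisfies $R(G,\Gamma)\le v(G)+D(\Gamma)-1$. Equality holds if, in addition, all degrees are congruent modulo $q$ to one integer coprime to $q$.*

Together with Proposition 2.3, this gives the following bounds for all $G$ that are sufficiently large in terms of the fixed parameters.

| $G$ | Modulus $k$ | Upper bound on $R(G,\mathbb Z_k)-v(G)$ |
|---|---|---|
| any graph | prime power | $2k-2$, sharp for primes |
| any graph | arbitrary | $O(k^3\log k)$ |
| any $r$-graph | prime power | $r(k-1)$, sharp for primes $k\ge r$ |
| any $K_t$-free graph, $t\ge3$ | arbitrary | $k-1$, sharp |

So the Alon–Caro bounds for complete graphs hold for all large graphs. The last row includes $R(T,\mathbb Z_k)\le v(T)+k-1$ for all large trees $T$, as predicted by the conjecture of Caro and Roditty [8].

We also extend the formula for long cycles to all regular graphs and all groups. Write $a\Gamma=\{ag:g\in\Gamma\}$. The trivial group has Davenport constant $1$.

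**Theorem 1.4.** *Fix $\Gamma$ and $\Delta\ge1$. Every sufficiently large $\Delta$-regular graph $G$ satisfies*
$$R(G,\Gamma)=v(G)+D(\Delta\Gamma)-1.$$
*In particular, $R(G,\mathbb Z_k)=v(G)+k/\gcd(k,\Delta)-1$.*

Our size thresholds come from Ramsey's theorem and are very large. The results of [9–11, 13, 17, 18] have much smaller thresholds in the cases they cover.

### The method

We regard the weight of a copy of $G$ as a low-degree function on *all* maps from $V(G)$ to the host, injective or not. The host contains a monochromatic clique $K$ of large constant size, and the weight can be normalized to vanish on all maps into $K$.

Suppose that $\Gamma$ is a $p$-group and that no injection has weight zero. We would then obtain a low-degree algebraic proof that $V(G)$ does not inject into $K$, and the pigeonhole principle has no such proof (Section 3). Section 5 combines the different primes. The shifting argument of Section 4 reduces the number of spare host vertices to $d_s(\Gamma)$.

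## 2. Functions of low degree

All sets are finite, and $A$ denotes a finite abelian group. For maps with disjoint domains, $\varphi\cup\sigma$ is their common extension. We use Ramsey's theorem in the following form. If $\ell$ is large in terms of $t$ and $\kappa$, and the subsets of $[\ell]$ of size at most $t$ are colored with $\kappa$ colors, then some $t$-set is *homogeneous*: its subsets of equal size have equal colors.

For $S\subseteq V$, an *$S$-term* is a function $X^V\to A$ that depends only on the coordinates in $S$. A function has *degree at most $m$* if it is a sum of $S$-terms with $|S|\le m$. Only the zero function has degree at most $-1$. A function has *degree at most $s$ on $W\subseteq V$* if it has degree at most $s$ whenever the coordinates outside $W$ are fixed.

We often use the following observation. Degree does not increase under a substitution in which each old coordinate depends on at most one new coordinate.

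We identify $\{0,1\}^I$ with the family of subsets of $I$. Every function $F:\{0,1\}^I\to A$ has a unique expansion
$$F(S)=\sum_{T\subseteq S}c_T,\qquad\text{where}\quad c_T=\sum_{J\subseteq T}(-1)^{|T\setminus J|}F(J).$$
It has degree at most $m$ exactly when $c_T=0$ for all $|T|>m$. By the definition of $d_s$, if $F:\{0,1\}^I\to\Gamma$ has degree at most $s$ and $|I|>d_s(\Gamma)$, then
$$F(T)=F(\varnothing)\quad\text{for some nonempty }T\subseteq I.\tag{1}$$

**Lemma 2.1.** *Let $Q$ be a positive multiple of $m!\exp(A)$, and let $Q_p$ be the largest power of $p$ dividing $Q$. Suppose that $F:\{0,1\}^t\to A$ has degree at most $m$ and that $F(S)$ depends only on $|S|$. If $t=Q$, or if $A$ is a $p$-group and $t=Q_p$, then $F([t])=F(\varnothing)$.*

*Proof.* The coefficient $c_T$ depends only on $|T|$, so $F([t])=\sum_{i\le m}\binom ti c_i$. In both cases the identity $i\binom ti=t\binom{t-1}{i-1}$ shows that $\exp(A)$ divides $\binom ti$ for $1\le i\le m$. ∎

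The next lemma is Olson's group algebra argument [15], which is also used in [18].

**Lemma 2.2.** *If $A$ is a $p$-group and $f:X^V\to A$ has degree at most $r$, then the indicator $\mathbf 1[f=0]:X^V\to\mathbb F_p$ has degree at most $r(D(A)-1)$.*

*Proof.* Write $A=\bigoplus_i\mathbb Z_{p^{a_i}}$, with generators $g_i$. Olson proved that $D(A)-1=\sum_i(p^{a_i}-1)$. In the group algebra $\mathbb F_p[A]$ we have $([g_i]-1)^{p^{a_i}}=0$, and every $[g]-1$ lies in the ideal generated by the elements $[g_i]-1$. Hence every product of $D(A)$ elements of the form $[g]-1$ vanishes.

Write $f=\sum_{|S|\le r}f_S$ and expand
$$[f(\varphi)]=\prod_S\bigl(1+([f_S(\varphi)]-1)\bigr).$$
Each surviving product has fewer than $D(A)$ factors, so it depends on at most $r(D(A)-1)$ coordinates. Now take the coefficient of $[0]$. ∎

**Proposition 2.3.**

*(a) If $\Gamma$ is a $p$-group, then $d_r(\Gamma)\le r(D(\Gamma)-1)$. Moreover, $d_r(\mathbb Z_p)=r(p-1)$.*

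*(b) In general, $d_r(\Gamma)\le|\Gamma|^{O_r(1)}$, and $d_2(\mathbb Z_k)=O(k^3\log k)$.*

*Proof.* (a) The indicator of the origin in $\{0,1\}^d$ has degree exactly $d$, so Lemma 2.2 gives the upper bound. The norm from $\mathbb F_{p^r}$ to $\mathbb F_p$ is a form of degree $r$ in $r$ variables that vanishes only at zero. Substituting a sum of $p-1$ new Boolean variables for each of its variables gives $d_r(\mathbb Z_p)\ge r(p-1)$.

(b) Let $r\ge2$, $t=D(\Gamma)$ and $\nu=(t-1)^{r-1}$. We claim that
$$d_r(\Gamma)+1\le t\bigl(d_{r-1}(\Gamma^\nu)+1\bigr).\tag{2}$$
Let $F$ have degree at most $r$, with its variables split into $t$ classes of size $d_{r-1}(\Gamma^\nu)+1$. We successively choose a nonempty subset $Z_j$ of the $j$th class. Write $Z_J=\bigcup_{i\in J}Z_i$. For each nonempty $I\subseteq[j-1]$ with $|I|\le r-1$, the function
$$F_I(Z)=\sum_{J\subseteq I}(-1)^{|I\setminus J|}F(Z\cup Z_J)$$
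has degree at most $r-1$ on the subsets $Z$ of the $j$th class. There are at most $\nu$ such sets $I$. By (1), we can choose $Z_j\neq\varnothing$ with $F_I(Z_j)=F_I(\varnothing)$ for all of them.

The function $J\mapsto F(Z_J)$ on $\{0,1\}^t$ has degree at most $r$. By construction its coefficients of orders $2,\dots,r$ vanish, so it has degree at most $1$. Since $t>d_1(\Gamma)$, we get $F(Z_J)=F(\varnothing)$ for some nonempty $J$. This proves (2).

Put $\lambda(\Gamma)=q(1+\ln|\Gamma|)$. A theorem of van Emde Boas and Kruyswijk gives $D(\Gamma)\le\lambda(\Gamma)$; see [1, Theorem 1.1]. Also $\lambda(\Gamma^\nu)\le\nu\lambda(\Gamma)\le\lambda(\Gamma)^r$. Hence (2) gives $d_r(\Gamma)+1\le\lambda(\Gamma)^{e_r}$, where $e_1=1$ and $e_r=1+re_{r-1}$. It also gives $d_2(\mathbb Z_k)<k^2(1+(k-1)\ln k)$. ∎

We will deduce Theorem 1.1 from the following general statement.

**Theorem 2.4.** *For every $r$ and $\Gamma$ there is $L_0$ such that the following holds for $1\le s\le r$. Let $|X|=|V|+d_s(\Gamma)$, and let $f:X^V\to\Gamma$ have degree at most $r$. Suppose that*

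* *$f$ vanishes on $K^V$ for some $K\subseteq X$ with $|K|\ge L_0$, and*
* *$f$ has degree at most $s$ on some $W\subseteq V$ with $|W|\ge L_0$.*

*Then $f(\varphi)=0$ for some injection $\varphi:V\to X$.*

*Proof of Theorem 1.1 from Theorem 2.4.* Let $V=V(G)$, and let $w$ label the $r$-subsets of a set $X$ of size $|V|+d_s(\Gamma)$. For $L$ large enough, Ramsey's theorem gives a monochromatic set $K\subseteq X$ of size $L_0$. Since $q\mid e(G)$, subtracting a constant from all labels does not change the weight of any copy of $G$. So we may assume that $w$ is zero inside $K$.

Put $w=0$ on sets of size less than $r$, and define the *weight function*
$$f(\varphi)=\sum_{e\in E(G)}w(\varphi(e))\qquad(\varphi\in X^V).\tag{3}$$
It has degree at most $r$ and vanishes on $K^V$. It has degree at most $s$ on any set that meets every edge in at most $s$ vertices. An injective zero of $f$ is a zero-sum copy of $G$. ∎

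## 3. Collision functions and the pigeonhole principle

An *$m$-collision function* on $X^V$ is a sum of $S$-terms $h_S$ with $|S|\le m$, where $h_S(\varphi)=0$ whenever $\varphi|_S$ is injective. Such a function vanishes on all injections. The only $0$-collision function is zero.

A *box on $S$* is a set $B=\prod_{v\in S}\{y_v^0,y_v^1\}\subseteq X^S$ whose $2|S|$ *entries* $y_v^0,y_v^1$ are all distinct. For $g:X^V\to A$ and $\sigma\in X^{V\setminus S}$, put
$$\partial_Bg(\sigma)=\sum_{\varepsilon\in\{0,1\}^S}(-1)^{|\varepsilon|}\,g\bigl((y_v^{\varepsilon_v})_{v\in S}\cup\sigma\bigr).$$
We allow $S=\varnothing$, in which case $\partial_Bg=g$. The operator $\partial_B$ annihilates every $T$-term with $S\not\subseteq T$.

The first lemma is an ordered analogue of the description of null designs by Graver and Jurkat [12].

**Lemma 3.1.** *Let $|S|=j$ and $|X|\ge j^2+j$. Suppose that $g:X^S\to A$ satisfies $\partial_Bg=0$ for every box $B$ on $S$. Then $g$ agrees on all injections with a function of degree at most $j-1$.*

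*Proof.* We use induction on $j$. For $j=0$ the hypothesis says that $g=0$. Let $j\ge1$. Adding a function of degree at most $j-1$ to $g$ affects neither the hypothesis nor the conclusion.

Fix an injection $a:S\to X$ and put $X_0=X\setminus a(S)$, so that $|X_0|\ge j^2$. For $x\in X^S$ and $T\subseteq S$, let $x^T$ agree with $a$ on $T$ and with $x$ elsewhere. The function $x\mapsto\sum_{T\subseteq S}(-1)^{|T|}g(x^T)$ differs from $g$ by a function of degree at most $j-1$. By hypothesis it vanishes on injections into $X_0$. So we may assume that $g$ vanishes on injections into $X_0$.

We now enlarge $X_0$ one element at a time. Suppose that $g$ vanishes on injections into $X'\supseteq X_0$, and let $b\in X\setminus X'$. For $v\in S$, define $g_v$ on $(X')^{S\setminus\{v\}}$ by setting coordinate $v$ equal to $b$.

A box on $S\setminus\{v\}$ with entries in $X'$ has $2j-2<j^2$ entries. It therefore extends to a box on $S$ by a pair $\{b,b'\}$ with $b'\in X'$. Since $g$ vanishes on the half of this box that uses $b'$, the function $g_v$ satisfies the hypothesis for $j-1$. By induction, $g_v$ agrees on injections into $X'$ with a function $g'_v$ of degree at most $j-2$.

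Extend the terms of $g'_v$ arbitrarily to coordinates in $X$, and subtract from $g$ the function
$$\sum_{v\in S}\mathbf 1[x(v)=b]\;g'_v(x|_{S\setminus\{v\}}),$$
which has degree at most $j-1$. The result vanishes on injections into $X'\cup\{b\}$. Repeating this step proves the lemma. ∎

**Lemma 3.2.** *Let $|X|\ge m^2+m$. Suppose that $g:X^V\to A$ has degree at most $m$ and is not an $m$-collision function. Then there are an $m$-collision function $h$ and a box $B$ on a set of size at most $m$ such that $\partial_B(g-h)$ is a nonzero constant.*

*Proof.* Choose an $m$-collision function $h$ that minimizes the degree $j$ of $g-h$. Then $0\le j\le m$. Write $g-h=\sum_{|S|\le j}g_S$, with one term for each $S$. For a box $B$ on a $j$-set $S$, the function $\partial_B(g-h)=\partial_Bg_S$ is constant.

Suppose that all these constants are zero. By Lemma 3.1, each $g_S$ with $|S|=j$ is the sum of a function of degree at most $j-1$ and an $S$-term that vanishes whenever $\varphi|_S$ is injective. Adding the latter terms to $h$ contradicts the minimality of $j$. ∎

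The next lemma is a form of the degree lower bound for Nullstellensatz proofs of the pigeonhole principle. Such bounds are due to Beame, Cook, Edmonds, Impagliazzo and Pitassi [4] and were strengthened by Razborov [16]. We give a direct proof. The important point is that the bound does not depend on the number $|V|$ of pigeons.

**Lemma 3.3.** *If $|K|\ge m^2+m$, then every constant $m$-collision function on $K^V$ is zero.*

*Proof.* We use induction on $m$, the case $m=0$ being trivial. Let $h=\sum_{|S|\le m}h_S$ be a constant $m$-collision function, with one term for each $S$. Let $|S|=m$. Fix the coordinates outside $S$ in the identity $h_S=h-\sum_{T\ne S}h_T$. This shows that $h_S$, as a function on $K^S$, has degree at most $m-1$. It also vanishes on injections.

Since $|K|\ge2m$, every box on a subset of $S$ can be completed by an injection of the remaining coordinates of $S$ that avoids its entries. Both $h_S$ and every collision function on $K^S$ vanish at all the resulting points. By Lemma 3.2, applied with $m-1$, the function $h_S$ must therefore be an $(m-1)$-collision function.

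This holds for every $m$-set $S$, so $h$ is an $(m-1)$-collision function. By induction $h=0$. ∎

The restriction of a collision function from $X^V$ to $K^V$ is a collision function. So the last two lemmas give our main tool.

**Proposition 3.4.** *Let $g:X^V\to\mathbb F_p$ have degree at most $m$. Suppose that $g=1$ on $K^V$, where $K\subseteq X$ and $|K|\ge m^2+m$. Then there are an $m$-collision function $h$ and a box $B$ on a set of size at most $m$ such that $\partial_B(g-h)$ is a nonzero constant.*

This already settles Caro's question for $p$-groups, with an explicit threshold.

**Corollary 3.5.** *Let $\Gamma$ be a $p$-group and $m=r(D(\Gamma)-1)$. Let $N_0$ be the $|\Gamma|$-color Ramsey number of $K^{(r)}_{m^2+m}$. Then every $r$-graph $G$ satisfies $R(G,\Gamma)\le\max\{v(G)+m,\,N_0\}$.*

*Proof.* Take a host $X$ of this size, and let $f$ be the weight function (3) for a monochromatic set $K$ of size $m^2+m$. By Lemma 2.2, Proposition 3.4 applies to $g=\mathbf 1[f=0]$. It gives $h$ and a box $B$ on a set $S$ with $|S|\le m$.

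Since $|X|\ge|V|+|S|$, there is an injection $\sigma:V\setminus S\to X$ that avoids the entries of $B$. All maps $\beta\cup\sigma$ with $\beta\in B$ are injective, so $h$ vanishes on them. Hence $\partial_Bg(\sigma)\ne0$, and one of these maps is a zero of $f$. ∎

## 4. Making room

For a general group we need many boxes, and there are too few spare vertices to keep all their entries free. The next lemma keeps any bounded set $Y$ free by placing the other vertices non-injectively. The resulting collisions are invisible to a given collision function, and they can later be removed without changing the value of $f$.

Let $\operatorname{Val}(f)$ be the set of values of $f$ on injections $V\to X$. Let $\bot$ be a new symbol. A map into $X\cup\{\bot\}$ is a *partial injection* if it takes each value in $X$ at most once.

We extend an $m$-collision function $h=\sum h_S$ to $(X\cup\{\bot\})^V$ by setting $h_S=0$ whenever some coordinate in $S$ equals $\bot$. The extension has degree at most $m$ and vanishes on partial injections.

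**Lemma 4.1.** *Fix $\Gamma$, $A$ and integers $1\le s\le m$, and put $d=d_s(\Gamma)$. For all integers $u,c\ge0$ there is $L_1$ with the following property.*

*Let $|X|=|V|+d$. Let $f:X^V\to\Gamma$ have degree at most $s$ on a set $W$ with $|W|\ge L_1$, and let $h:X^V\to A$ be an $m$-collision function. Let $U\subseteq V$ and $Y\subseteq X$ satisfy $|U|,|Y|\le u$ and $|Y|-|U|\le d+c$. Then there is a map $\sigma:V\setminus U\to X\setminus Y$, not necessarily injective, such that*

*(i) $h(\varphi\cup\sigma)=0$ for every partial injection $\varphi:U\to Y\cup\{\bot\}$;*

*(ii) $f(\varphi\cup\sigma)\in\operatorname{Val}(f)$ for every injection $\varphi:U\to Y$.*

*Proof.* We use induction on $c$, for all $u$ simultaneously. If $c=0$, then $|X\setminus Y|\ge|V\setminus U|$, and any injection $\sigma$ works. So let $c\ge1$. By induction we may assume that $|Y|-|U|=d+c$.

Extend $f$ to $(X\cup\{\bot\})^V$ by treating $\bot$ as some fixed element of $X$. Put $Q=m!\exp(\Gamma\oplus A)$ and $t_0=2Q+d+1$. Let $\ell$ be large in terms of $u,t_0,|\Gamma|,|A|$, as specified in Step 2.

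Choose distinct $v_0,v_1,\dots,v_\ell\in W\setminus U$ and distinct $b_1,\dots,b_\ell\in X\setminus Y$. Put
$$U^+=U\cup\{v_0,\dots,v_\ell\},\qquad Y^+=Y\cup\{b_1,\dots,b_\ell\}.$$
Then $|Y^+|-|U^+|=d+c-1$. If $L_1$ is large enough, these choices are possible, and induction gives a map $\sigma':V\setminus U^+\to X\setminus Y^+$ satisfying (i) and (ii) for $U^+$ and $Y^+$. It remains to place $v_0,\dots,v_\ell$.

**Step 1: placements indexed by words.** Let $z=z_1\cdots z_t$ be a word over the alphabet $Y\cup\{b_1,\bot\}$, where $1\le t\le t_0$. Let
$$I=\{j_1<i_2<j_2<\dots<i_t<j_t\}\subseteq[\ell]$$
be a set of size $2t-1$, and put $i_1=0$. Define a map $\tau_{z,I}$ on $\{v_0,\dots,v_\ell\}$ by
$$\tau_{z,I}(v_l)=\begin{cases}b_{l+1}&\text{if }i_a\le l<j_a\text{ for some }a,\\ z_a&\text{if }l=j_a,\\ b_l&\text{otherwise.}\end{cases}$$
Thus $v_{j_1},\dots,v_{j_t}$ go to the letters of $z$. The other $v_l$ are mapped injectively, in increasing order, onto $\{b_1,\dots,b_\ell\}\setminus\{b_{i_2},\dots,b_{i_t}\}$.

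**Step 2: removing the dependence on $I$.** Color each such set $I$ by the list of values of $f$ and $h$ at the points $\varphi\cup\tau_{z,I}\cup\sigma'$. Here $\varphi$ ranges over $(Y\cup\{\bot\})^U$ and $z$ over the words of length $t$. The number of colors is bounded in terms of $u,t_0,|\Gamma|,|A|$, independently of $\ell$ and $\sigma'$.

We take $\ell$ large enough that Ramsey's theorem gives a homogeneous set $J\subseteq[\ell]$ of size $2t_0-1$. For $I\subseteq J$ of size $2t-1$, the values
$$F_\varphi(z)=f(\varphi\cup\tau_{z,I}\cup\sigma'),\qquad H_\varphi(z)=h(\varphi\cup\tau_{z,I}\cup\sigma')$$
then do not depend on $I$.

**Step 3: deleting letters.** For $T\subseteq[t]$, let $z_T$ be the subword formed by the positions in $T$. We claim that both functions
$$T\mapsto F_\varphi(z_T\,z_t)\quad(T\subseteq\{1,\dots,t-1\}),\qquad T\mapsto F_\varphi(z_1\,z_T)\quad(T\subseteq\{2,\dots,t\})\tag{4}$$
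have degree at most $s$, and that the corresponding functions for $H_\varphi$ have degree at most $m$.

To see this, fix $I\subseteq J$ of size $2t-1$.

* For the first function, whenever a letter $z_a$ with $a<t$ is deleted, delete $j_a$ and $i_{a+1}$ from $I$. This sends $v_l$ to $b_{l+1}$ for $j_a\le l<i_{a+1}$ and changes nothing else.
* For the second function, whenever a letter $z_a$ with $a>1$ is deleted, delete $i_a$ and $j_a$ from $I$. This sends $v_l$ to $b_l$ for $i_a\le l\le j_a$ and changes nothing else.

In either case, different deletions affect disjoint subsets of $W$. Each coordinate therefore depends on at most one of the Boolean variables, and the claim follows.

Now suppose that $t>Q$ and that $z$ contains a block of $Q$ consecutive equal letters. The block misses the last position or the first position. Restrict the corresponding function in (4) to the positions of the block, keeping all other letters. Its value depends only on the number of letters kept. By Lemma 2.1, and the same argument for $H_\varphi$,
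$$\text{deleting the block changes neither }F_\varphi(z)\text{ nor }H_\varphi(z).\tag{5}$$

**Step 4: the map $\sigma$.** Write $x^Q$ for the word consisting of $Q$ copies of $x$. Fix $I\subseteq J$ of size $2Q-1$, and put
$$\sigma=\tau_{b_1^Q,\,I}\cup\sigma'.$$
This maps $V\setminus U$ into $X\setminus Y$.

To prove (i), let $\varphi$ be a partial injection. Two applications of (5) give
$$h(\varphi\cup\sigma)=H_\varphi(b_1^Q)=H_\varphi(b_1^Q\bot^Q)=H_\varphi(\bot^Q).$$
The map $\varphi\cup\tau_{\bot^Q,I}$ is a partial injection $U^+\to Y^+\cup\{\bot\}$. So the last value is zero by the choice of $\sigma'$.

To prove (ii), let $\varphi:U\to Y$ be injective. Since $|Y|-|U|\ge d+1$, there is a word $x=x_1\cdots x_{d+1}$ of distinct elements of $Y\setminus\varphi(U)$. By (4), the function $T\mapsto F_\varphi(x_T\,b_1^Q)$ on the subsets of $[d+1]$ has degree at most $s$. By (1) and then (5), some nonempty $T$ satisfies
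$$f(\varphi\cup\sigma)=F_\varphi(b_1^Q)=F_\varphi(x_T\,b_1^Q)=F_\varphi(x_T).$$
For $I'\subseteq J$ of size $2|T|-1$, the map $\varphi\cup\tau_{x_T,I'}$ is an injection $U^+\to Y^+$. So the last value lies in $\operatorname{Val}(f)$ by the choice of $\sigma'$. ∎

## 5. Proof of Theorem 2.4

We first find many disjoint modifications of a single map, each of which makes one primary component of $f$ vanish. We then combine them.

**Constants.** Let $\mathcal P$ be the set of primes dividing $|\Gamma|$. Write $\Gamma=\bigoplus_{p\in\mathcal P}\Gamma_p$ for the primary decomposition, and $f_p$ for the components of $f$. Put $m=r|\Gamma|$ and $Q=m!\,q$. By Lemma 2.2, each indicator $\mathbf 1[f_p=0]$ has degree at most $m$ over $\mathbb F_p$.

For each $p\in\mathcal P$, choose a positive integer $t_p$ with
$$t_p\equiv1\pmod{Q_p},\qquad t_p\equiv0\pmod{Q/Q_p},$$
and put $t=\sum_pt_p$. Choose $M$ so that every coloring of the subsets of $[M]$ of size at most $t$ with $|\Gamma|^{|\mathcal P|^t}$ colors has a homogeneous $t$-set.

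Number the elements of $[M]\times\mathcal P$ as $1,\dots,\mu$, and let $p(i)$ be the prime in the $i$th pair. Put $u=3m\mu$ and $A=\bigoplus_{i=1}^\mu\mathbb F_{p(i)}$. Take $L_0$ to be at least $u+m^2+m$, and at least the constant $L_1$ of Lemma 4.1 for these parameters, with $c=u$, for every $s\le r$. All these choices depend only on $r$ and $\Gamma$.

**Step 1: disjoint boxes.** We construct increasing sets $U_i\subseteq V$ and $Y_i\subseteq X$ with $|U_i|\le mi$ and $|Y_i|\le3mi$. We also construct an injection $\rho:U_i\to K\cap Y_i$, which is extended at each stage. Start with $U_0=Y_0=\varnothing$.

At stage $i$, where $1\le i\le\mu$, define
$$g_i(\psi)=\mathbf 1[f_{p(i)}(\rho\cup\psi)=0]\in\mathbb F_{p(i)}\qquad\text{for }\psi\in(X\setminus Y_{i-1})^{V\setminus U_{i-1}}.$$
This function has degree at most $m$. Since $\rho$ takes values in $K$, it equals $1$ on all maps into $K\setminus Y_{i-1}$, a set of size at least $m^2+m+3m$. Proposition 3.4 gives an $m$-collision function $h_i$ and a box $B_i$ such that
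$$\partial_{B_i}(g_i-h_i)\text{ is a nonzero constant.}\tag{6}$$
Here $B_i$ is a box on a set $S_i\subseteq V\setminus U_{i-1}$ of size at most $m$, and its entries lie outside $Y_{i-1}$.

Put $U_i=U_{i-1}\cup S_i$. Extend $\rho$ injectively to $S_i$, using elements of $K\setminus Y_{i-1}$ that are not entries of $B_i$. Let $Y_i$ consist of $Y_{i-1}$, the entries of $B_i$ and $\rho(S_i)$.

After the last stage, put $U=U_\mu$ and $Y=Y_\mu$.

**Step 2: placing the other vertices.** Regard each $h_i$ as an $m$-collision function on $X^V$, by setting each of its $S$-terms to zero whenever a coordinate in $S$ lies in $Y_{i-1}$. Then $h=(h_1,\dots,h_\mu)$ is an $m$-collision function with values in $A$. Let $\sigma:V\setminus U\to X\setminus Y$ be given by Lemma 4.1.

Fix $i$, and consider the maps
$$\beta\cup\rho|_{U\setminus S_i}\cup\sigma\qquad(\beta\in B_i).$$
They agree with $\rho$ on $U_{i-1}$ and send $V\setminus U_{i-1}$ into $X\setminus Y_{i-1}$, so (6) applies to them. They are injective from $U$ into $Y$, so $h_i$ vanishes on all of them by Lemma 4.1(i). Hence $g_i$ is nonzero on one of them. That is, some $\beta_i\in B_i$ satisfies
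$$f_{p(i)}(\beta_i\cup\rho|_{U\setminus S_i}\cup\sigma)=0.\tag{7}$$

For a set $T$ of stages, let $\varphi_T:U\to Y$ equal $\beta_i$ on $S_i$ for $i\in T$, and equal $\rho$ elsewhere. This map sends each $S_i$ injectively into $Y_i\setminus Y_{i-1}$, so it is injective. Define
$$F(T)=f(\varphi_T\cup\sigma)\qquad(T\subseteq[M]\times\mathcal P).$$
The function $F$ has degree at most $r$. By (7), the $p$-component of $F(\{(j,p)\})$ is zero for all $j$ and $p$. By Lemma 4.1(ii), every value of $F$ lies in $\operatorname{Val}(f)$. It therefore suffices to find a zero of $F$.

**Step 3: combining the primes.** Color each set $\{j_1<\dots<j_a\}\subseteq[M]$ with $a\le t$ by the list of values
$$F(\{(j_1,p_1),\dots,(j_a,p_a)\})\qquad(p_1,\dots,p_a\in\mathcal P).$$
Inside a homogeneous $t$-set, this value depends only on the word $p_1\cdots p_a$. Denote it by $E(p_1\cdots p_a)$.

For a fixed word $z$ of length at most $t$, the function $I\mapsto E(z_I)$ is a restriction of $F$, so it has degree at most $r\le m$. By Lemma 2.1, deleting $Q_p$ consecutive equal letters from a word does not change the $p$-component of $E$.

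Let $z$ be a word consisting of one block of $t_p$ copies of $p$ for each $p\in\mathcal P$. Fix $p$. We have $t_p\equiv1\pmod{Q_p}$, and $Q_p$ divides $t_{p'}$ for every $p'\ne p$. So such deletions reduce $z$ to the one-letter word $p$. The $p$-component of $E(z)$ therefore equals that of $E(p)$, which is zero. This holds for every $p\in\mathcal P$, so $E(z)=0$. ∎

This completes the proofs of Theorem 1.1 and Corollary 1.2. Corollary 1.2 alone does not need Section 4: if $|X|\ge|V|+u$, any injection $V\setminus U\to X\setminus Y$ can serve as $\sigma$ in Step 2.

## 6. Sharpness and exact values

The first lower bound is the standard degree-count construction, used for example in [13, 18].

**Lemma 6.1.** *If all degrees of a graph $G$ are congruent to $a$ modulo $q$, then $R(G,\Gamma)\ge v(G)+D(a\Gamma)-1$.*

*Proof.* Take $v(G)-1$ vertices $x$ with $\alpha(x)=0$. Add $D(a\Gamma)-1$ further vertices, and choose their values $\alpha(x)\in\Gamma$ so that the elements $a\alpha(x)$ have no nonempty zero-sum subsequence. Label each edge $xy$ by $\alpha(x)+\alpha(y)$. A copy of $G$ uses at least one of the further vertices. Its weight is the sum of $a\alpha(x)$ over those it uses, which is nonzero. ∎

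*Proof of Theorem 1.3.* The upper bounds are the cases $s=r$ and $s=1$ of Theorem 1.1. Lemma 6.1 gives equality in (b).

For equality in (a), let $Z$ be a set of size $d=d_r(\Gamma)$. Choose coefficients $c_T\in\Gamma$ such that
$$F(S)=\sum_{T\subseteq S,\ 1\le|T|\le r}c_T$$
is nonzero for every nonempty $S\subseteq Z$.

Let $n$ be a large multiple of $r!\,q$. Then $q$ divides $\binom ni$ for $1\le i\le r$, and in particular $q\mid e(K_n^{(r)})$. Vandermonde's identity gives, for $1\le j\le r$,
$$\binom{n-j}{r-j}\equiv\binom{-j}{r-j}=(-1)^{r-j}\binom{r-1}{r-j}\pmod q.$$
By hypothesis this number has an inverse $\gamma_j$ modulo $q$.

On a set of $n+d-1$ vertices containing $Z$, define
$$w(e)=\sum_{\varnothing\ne T\subseteq e\cap Z}\gamma_{|T|}\,c_T.$$
Every $n$-set $Y$ meets $Z$, and each $j$-subset of $Y$ lies in $\binom{n-j}{r-j}$ edges inside $Y$. So the complete $r$-graph on $Y$ has weight $F(Y\cap Z)\ne0$. Hence $R(K_n^{(r)},\Gamma)\ge n+d$. ∎

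*Proof of Theorem 1.4.* Lemma 6.1 gives the lower bound. For the upper bound, put $d=D(\Delta\Gamma)-1$ and $V=V(G)$, and let $|X|=|V|+d$. Let $f$ be the weight function (3). By Ramsey's theorem we may take the zero-labeled clique $K$ as large as we wish.

The proof in Section 5 uses the set $W$ and the value of $|X|-|V|$ only through Lemma 4.1. It therefore suffices to prove that lemma for this $f$ and this $d$, with the hypothesis on $W$ replaced by $|V|,|K|\ge L_1$. The constant $L_1$ may now depend on $\Delta$. The case $c=0$ is unchanged, and we modify the induction step as follows.

Choose $v_0,\dots,v_\ell$ to be an independent set of $G$ with no vertex in $U$ or adjacent to $U$. Then $f$ has degree at most $1$ on this set. Let $P$ be the set of its neighbors, so that $P\cap U^+=\varnothing$ and $|P|\le\Delta(\ell+1)$.

By the pigeonhole principle, there is a set $Z\subseteq K\setminus Y$ of size $\ell+|P|$ such that, for each $y\in Y$, all edges from $y$ to $Z$ have the same label $\alpha(y)$. Choose $b_1,\dots,b_\ell$ in $Z$, and let $\pi$ be a bijection from $P$ onto the rest of $Z$.

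Apply the induction hypothesis to $U^+\cup P$ and $Y\cup Z$, whose sizes differ by $d+c-1$. Let $\sigma'$ be the union of the resulting map with $\pi$. Then $\sigma':V\setminus U^+\to X\setminus Y^+$ satisfies (i) and (ii) for $U^+$ and $Y^+$. The definition of $\sigma$ and the proof of (i) are now exactly as before.

For (ii), put $\alpha(b_1)=0$. The map $\sigma'$ sends all $\Delta$ neighbors of each $v_l$ into $Z\subseteq K$. So for every word $z$ over $Y\cup\{b_1\}$,
$$F_\varphi(z)=C_\varphi+\sum_a\Delta\alpha(z_a),$$
where $C_\varphi$ is the total weight of the edges that avoid $v_0,\dots,v_\ell$. In particular $f(\varphi\cup\sigma)=C_\varphi$.

Take distinct $x_1,\dots,x_{d+1}\in Y\setminus\varphi(U)$. Since $d+1=D(\Delta\Gamma)$, some nonempty $T\subseteq[d+1]$ satisfies $\sum_{a\in T}\Delta\alpha(x_a)=0$. Then $f(\varphi\cup\sigma)=F_\varphi(x_T)$, and this value lies in $\operatorname{Val}(f)$ as before. ∎

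## 7. Concluding remarks

Applying Corollary 1.2 to $\mathbb Z_k^{\,t}$, with the standard basis vectors as labels, gives a statement about ordinary colorings. There is a constant $C=C(r,k,t)$ such that, whenever $k\mid e(G)$, every $t$-coloring of $K^{(r)}_{v(G)+C}$ contains a copy of $G$ in which each color appears a multiple of $k$ times.

It follows that Corollary 1.2 also holds for nonabelian finite groups of exponent dividing $e(G)$, if one asks that the labels multiply to the identity in some order. This extends Caro's theorem [6] from complete hypergraphs to all uniform hypergraphs.

Some size condition is necessary in Theorem 1.3(a). If $k=\binom n2$, a zero-sum $K_n$ in a $\{0,1\}$-labeling is monochromatic. So $R(K_n,\mathbb Z_k)$ is at least exponential in $n$, while $d_2(\mathbb Z_k)$ is polynomial in $n$.

We have not determined the smallest valid threshold $L$, nor the value of $d_2(\mathbb Z_k)$ for composite $k$. By Theorem 1.3(a), the bound $R(G,\mathbb Z_k)\le v(G)+O(k)$ holds for all sufficiently large graphs if and only if $d_2(\mathbb Z_k)=O(k)$.
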